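\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{On Fluctuations of Zeta Zeros without Density Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
We consider an automorphic $L$-function of any degree on an interval $[T,T+T^{\theta}]$ with any $\theta>0$. Selberg's central limit theorem is shown to hold if and only if almost all zeros lie within $o(\sqrt{\log\log T}/\log T)$ of the critical line. The same condition is equivalent to the Gaussian law for the displacement of zeros from their predicted locations. Without any hypothesis, these displacements have at least Gaussian moments, and the upper tail of $\log|L|$ is at least a fixed fraction of the Gaussian tail. We also show that the pair correlation conjecture implies Ramachandra's conjecture that the values $\zeta(1/2+it)$ are dense in the plane.
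\end{quotation}

\section{Introduction}

Selberg \cite{selberg46} proved in the 1940s that $\log\zeta(1/2+it)$ is asymptotically Gaussian. Korolev \cite{korolev} and Kargin \cite{kargin} obtained a Gaussian law for the displacement of the $k$-th zero from its predicted location, which parallels Gustavsson's theorem \cite{gustavsson} on random Hermitian matrices. These results rest on a density estimate for the zeros $\beta+i\gamma$,
\begin{equation}\label{density}
\#\{\beta>\sigma,\ T\le\gamma\le T+H\}\ll HT^{-a(\sigma-1/2)}\log T,\qquad \sigma\ge\half,
\end{equation}
with some $a>0$. For $H=T^{\theta}$ it was proved by Selberg when $\theta>1/2$ and by Karatsuba \cite{karatsuba} when $\theta>27/82$. Kargin raised the question of extending his theorem to all $\theta>0$.

The same obstacle appears for other $L$-functions. Selberg \cite{selberg92} and Bombieri and Hejhal \cite{bh} proved the central limit theorem for general Euler products by assuming an estimate of the form (\ref{density}). For cusp forms on $GL(d)$ with $d\ge3$, no such estimate is known even when $H=T$. The goal of this paper is to determine exactly what has to be known about the zeros, and what can be proved when nothing is known.

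Let $F(s)=L(s,\pi)$, where $\pi$ is a fixed unitary cuspidal automorphic representation of $GL(d)$ over $\mathbb{Q}$. The results are already new for $F=\zeta$, where $d=1$. Write
\[
\log F(s)=\sum_{n\ge2}\frac{b(n)}{n^{s}},\qquad V(x)=\sum_{n\le x}\frac{|b(n)|^{2}}{n},
\]
and continue the logarithm to the left along horizontal lines. Rankin--Selberg theory gives $V(x)\asymp\log\log x$. (In fact $V(x)\sim\log\log x$ by \cite{rs} and \cite{jiang}, but we do not need this.)

Let $\rho_k=\beta_k+i\gamma_k$ be all the non-trivial zeros in the upper half-plane, listed with multiplicity so that $\gamma_1\le\gamma_2\le\dots$. Their counting function is
\[
N(t)=x(t)+S(t),\qquad S(t)=\frac1\pi\im\log F(\half+it),
\]
where $x(t)\sim\frac{d}{2\pi}t\log t$ is the smooth term that comes from the gamma factor. The predicted location of $\rho_k$ is $\half+it_k$, where $x(t_k)=k-\half$.

Fix $\theta\in(0,1]$. Throughout the paper,
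\[
T^{\theta}\le H\le T,\qquad I=[T,T+H],\qquad \ell=\log T,\qquad V=V(T),\qquad v=\sqrt{V/2},
\]
and $T\to\infty$ along an arbitrary sequence of pairs $(T,H)$. The random point $t$ is uniform on $I$, and the random index $k$ is uniform on $\{k:t_k\in I\}$. The normalized fluctuation of $\rho_k$ is the complex number
\[
f_k=\frac{d\,\ell}{2v}\cdot\frac{\rho_k-(\half+it_k)}{i}.
\]
For $F=\zeta$, its real part is Kargin's variable up to a factor $1+o(1)$. Its imaginary part measures the distance from the critical line. The letters $Y,Y'$ denote independent standard real Gaussian variables.

\begin{theorem}\label{thm_main}
For every $d\ge1$ and every $\theta\in(0,1]$, the following are equivalent.
\begin{itemize}
\item[(a)] For each $\varepsilon>0$, only $o(H\log T)$ zeros with $\gamma\in I$ satisfy $|\beta-\half|>\varepsilon\sqrt{\log\log T}/\log T$.
\item[(b)] $f_k$ converges in distribution to $Y$.
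\item[(c)] $v^{-1}\log F(\half+it)$ converges in distribution to $Y+iY'$.
\item[(d)] $v^{-1}\log|F(\half+it)|$ converges in distribution to some integrable random variable whose mean is at most $0$.
\end{itemize}
\end{theorem}

In particular, the theorems of Selberg and Kargin hold in every degree and for every $\theta>0$ as soon as almost all zeros with $\gamma\in I$ are on the critical line. No rate is required, and the remaining zeros may lie anywhere. This is far weaker than (\ref{density}). For example, (a) allows every unit interval to contain $\log T/\log\log T$ zeros with $\beta=3/4$, in which case Selberg's approximation formula gives nothing at any point.

The theorem also shows that the Gaussian is the only centered limit law that $v^{-1}\log|F|$ can have. Moreover, the central limit theorem for the modulus implies the one for the argument.

Our second theorem has no hypothesis.

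\begin{theorem}\label{thm_uncond}
For every $d\ge1$ and every $\theta\in(0,1]$, we have:\newline
(i) for every real $\lambda$,
\[
\liminf\PP\{\log|F(\half+it)|>\lambda v\}\ \ge\ \frac{\theta}{15d}\,\PP\{Y>\lambda\};
\]
(ii) for every real $p\ge1$,
\[
\liminf\EE|f_k|^{p}\ \ge\ \EE|Y|^{p}.
\]
Moreover, if $\EE|f_k|^{2}\to1$, then $f_k$ converges in distribution to $Y$.
\end{theorem}

The constant in (ii) is best possible, since it is attained under the Riemann hypothesis. Thus, in every interval of length $T^{\theta}$, the zeros fluctuate at least as much as random matrix theory predicts. As for (i), large values of $F$ in this generality follow from the moment bounds of Ramachandra \cite{ramachandra} and the method of Heath-Brown \cite{hb}. As far as we know, they had not been shown to occupy a positive proportion of $I$, either for $d\ge3$ or for $\zeta$ with small $\theta$.

The last theorem concerns the position of $\gamma_k$ relative to the points $t_j$ on a scale finer than the mean spacing. We state Montgomery's pair correlation conjecture \cite{montgomery} for the ordinates, without the Riemann hypothesis: for every continuous $g$ of compact support,
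\begin{equation}\label{pcc}
\frac{1}{N(2T)-N(T)}\sum_{\substack{j\ne k\\ \gamma_j,\gamma_k\in[T,2T]}}g\big(x(\gamma_j)-x(\gamma_k)\big)\to\int g(u)\Big(1-\Big(\frac{\sin\pi u}{\pi u}\Big)^{2}\Big)du .
\end{equation}

\begin{theorem}\label{thm_dense}
If (\ref{pcc}) holds, then $\{F(\half+it):t>0\}$ is dense in $\mathbb{C}$.
\end{theorem}

For $\zeta$, the conclusion is a conjecture of Ramachandra, which is open even under the Riemann hypothesis. Kowalski and Nikeghbali \cite{kn} derived it from a strong uniform version of the Keating--Snaith conjectures. The link between pair correlation and the distribution of $x(\gamma_k)$ modulo one, which is one step of our proof, is known; see Arias de Reyna \cite{arias}.

We do not prove (a) in any new case. The unconditional Gaussian law therefore remains open for small $\theta$ and for $d\ge3$, and Theorem \ref{thm_main} shows that it cannot be established, in the form (b) or (c), without proving (a). The recent method of Alp\"oge and Furman \cite{af} does not give (a). In short intervals it puts a positive proportion of the zeros of $\zeta$ on the line for $\theta>0.5501\ldots$ (Wang \cite{wang}).

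Several older ideas enter the proofs. The principle that a sparse set of zeros can be detected by a short Dirichlet polynomial goes back to Tur\'an \cite{turan}; see also Maynard and Pratt \cite{mp}. Convexity estimates for the tail of a Dirichlet series are the basis of \cite{ramachandra} and \cite{hb}. The relation between the size of $F$ on the critical line and the solutions of $F(s)=a$ was studied by Selberg \cite{selberg92}, and we count these solutions in the smoothed way familiar from the Ahlfors--Shimizu characteristic. As in Radziwi\l\l\ and Soundararajan \cite{radsound}, we first work slightly to the right of the critical line.

The paper is organized as follows. Section \ref{sec_outline} outlines the proofs and reduces Theorem \ref{thm_main} to two statements. Section \ref{sec_tools} collects the tools. Sections \ref{sec_approx} and \ref{sec_converse} prove the two statements. Sections \ref{sec_uncond} and \ref{sec_dense} prove Theorems \ref{thm_uncond} and \ref{thm_dense}, and Section \ref{sec_conclusion} concludes.

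\section{Outline of Proofs}\label{sec_outline}

Implied constants may depend on $F$ and $\theta$. We write $\xi=\OP(a)$ if $\limsup_T\PP\{|\xi|>Ma\}\to0$ as $M\to\infty$. We use the following standard properties of $F$; see \cite[Section 2]{rs} and \cite[Chapter 5]{ik}. In (F3)--(F5), $s=\sigma+it$ and $t$ is large.

\begin{itemize}
\item[(F1)] The function $b$ is supported on prime powers, and $b(n)\ll n^{1/2-\delta}$ for some $\delta>0$.
\item[(F2)] $\sum_{n\le x}|b(n)|^{2}(\log n)^{2}/n\ll(\log x)^{2}$. In particular, $V(x^{2})-V(x)\ll1$.
\item[(F3)] There is a smooth real function $\vartheta$, with $\vartheta'(t)=\frac d2\log t+O(1)$, such that $Z(t)=e^{i\vartheta(t)}F(\half+it)$ is real. We have $x(t)=\vartheta(t)/\pi+c_0$ with a constant $c_0$, and $S(t)\ll\log t$. The zeros lie in $0\le\beta\le1$ and are symmetric in the critical line.
\item[(F4)] For $\half\le\sigma\le2$ and $|t-t_0|\le1$,
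\[
\frac{F'}{F}(s)=\sum_{|\gamma-t_0|\le2}\frac1{s-\rho}+O(\log t_0),
\]
and the sum has $O(\log t_0)$ terms.
\item[(F5)] For $\half\le\sigma\le2$,
\[
\re\frac{F'}{F}(s)=\sum_{\rho}\frac{\sigma-\beta}{|s-\rho|^{2}}-\frac d2\log t+O(1).
\]
\end{itemize}

As in \cite{gustavsson} and \cite{kargin}, the first step is to pass from individual zeros to the counting function. Monotonicity of $N$ allows us to do this without sums over a discrete set of points.

\begin{lemma}\label{lem_transfer}
(i) If $\pi S(t)/v\to Y$ in distribution, then $\re f_k\to Y$ in distribution.\newline
(ii) For $p\ge1$, $\ (\EE|\pi S(t)/v|^{p})^{1/p}\le(1+o(1))(\EE|\re f_k|^{p})^{1/p}+o(1)$.
\end{lemma}

\textbf{Proof:} Put $\delta_k=x(\gamma_k)-x(t_k)$. By (F3), $\delta_k\ll\ell$ and $\gamma_k-t_k\ll1$, and hence $\re f_k=(1+o(1))\pi\delta_k/v$ uniformly in $k$.

Let $a\ll\ell$ be real, and put $j=\lceil x(t)-a\rceil$. If $t$ is not an ordinate, then
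\[
-S(t)>a\iff N(t)<j\iff\gamma_j>t\iff\delta_j>x(t)-x(t_j),
\]
and $|x(t)-x(t_j)-a|\le\half$. Apart from $O(\ell)$ values at the ends of the range, which have total probability $O(1/H)$, the laws of $j$ and $k$ agree up to a factor $1+o(1)$. This gives (i). It also gives
\[
\PP\{|S(t)|>a\}\le(1+o(1))\PP\{|\delta_k|\ge a-\half\}+O(1/H).
\]
Integrating against $pa^{p-1}da$ over $0\le a\ll\ell$, we obtain (ii). $\square$

We approximate $\log F$ by the Dirichlet polynomial
\[
P(s)=\sum_{n\le H}b(n)n^{-s}.
\]

\begin{theorem}\label{thm_approx}
Let $1/\ell\le r\le\half$, where $r$ may depend on $T$. Suppose that only $o(H\ell)$ zeros with $\gamma\in I$ have $\beta>\half+r$. Then
\[
(\log F-P)(\half+it)=\OP(r\ell),\qquad\int_{1/2}^{\infty}|(\log F-P)(\sigma+it)|\,d\sigma=\OP(r^{2}\ell).
\]
\end{theorem}

\begin{theorem}\label{thm_converse}
In Theorem \ref{thm_main}, (d) implies (a).
\end{theorem}

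\textbf{Proof of Theorem \ref{thm_main}:} Assume (a). Then the hypothesis of Theorem \ref{thm_approx} holds for some $r$ with $1\le r\ell=o(v)$. Since $P(\half+it)/v\to Y+iY'$ by Lemma \ref{lem_P} below, (c) follows. Clearly (c) implies (d), and (d) implies (a) by Theorem \ref{thm_converse}.

Since $\gamma_k-t_k\ll1$, statement (a) says exactly that $\im f_k\to0$ in probability. Thus (b) implies (a). Conversely, (a) and (c) imply (b) by Lemma \ref{lem_transfer}(i). $\square$

The idea behind Theorem \ref{thm_approx} is as follows. The function $F'/F-P'$ is typically $O(\ell)$ near the critical line, and it decays like $H^{-\sigma}$ far to the right. If it had no poles, it would be smaller by a factor $H^{-y}$ at distance $y$ from the line. In the explicit formula, a zero at distance $b$ from the line has the weight $H^{b}$, and this is why (\ref{density}) is normally needed. In the Poisson--Jensen formula, the same zero contributes a Green function whose integral over $t$ is at most $2\pi y$, however large $b$ is. Hence $o(H\ell)$ zeros typically cost only a factor $T^{o(y)}$, which is less than the gain.

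For Theorem \ref{thm_converse}, we run the same argument with the solutions of $F(s)=a$ in place of the zeros. On average over $a$ of a given size, the functional equation expresses the number of these solutions to the right of the line through the probability that $|F(\half+it)|>|a|$.

\section{Cauchy Sums, Green Potentials and Dirichlet Polynomials}\label{sec_tools}

The first lemma is a classical inequality of Boole--Kolmogorov type.

\begin{lemma}\label{lem_cauchy}
For $z_1,\dots,z_n\in\mathbb{C}$ and $\lambda>0$, the set of real $t$ with $|\sum_j(t-z_j)^{-1}|>\lambda$ has measure at most $4\pi n/\lambda$.
\end{lemma}

\textbf{Proof:} Suppose first that all $\im z_j\le0$. Then $\phi(z)=i\sum_j(z-z_j)^{-1}$ has positive real part in the upper half-plane. The function $\re\big(2\phi/(\phi+\lambda)\big)$ is bounded, harmonic and non-negative there, and it is at least $1$ where $|\phi|\ge\lambda$. Apply the Poisson formula at $iy$ and let $y\to\infty$. Since $\phi(iy)\sim n/y$, the measure is at most $2\pi n/\lambda$. In general, split the points between the two half-planes and use $\lambda/2$ for each part. $\square$

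By (F4) and this lemma, applied on unit intervals,
\begin{equation}\label{logplus}
\int_I\log^{+}\Big|\frac1\ell\frac{F'}{F}(\sigma+it)\Big|\,dt\ll H\qquad(\half\le\sigma\le2).
\end{equation}

\begin{lemma}\label{lem_shift}
If $1/\ell\le r\le\half$, then
\[
\sup_{1/2\le\sigma\le1/2+r}|\log F(\sigma+it)-\log F(\half+it)|=\OP(r\ell).
\]
\end{lemma}

\textbf{Proof:} It is enough to prove this uniformly for $t$ in a unit interval, where we use (F4). Put $\rho'=\rho+2r$ if $\beta\ge\half$ and $\rho'=\rho-2r$ otherwise, so that $|\half+it-\rho'|\ge2r$. With $\tau=t-\gamma$, we claim that
\[
\int_{1/2}^{1/2+r}\Big|\frac1{\sigma+it-\rho}-\frac1{\half+it-\rho'}\Big|\,d\sigma\ll\log\Big(1+\frac{r^{2}}{\tau^{2}}\Big).
\]
For $|\tau|\ge r$, this holds because the integrand is at most $3r/\tau^{2}$. For $|\tau|<r$, it follows by integrating the two terms separately.

The right side has integral $2\pi r$ in $t$, so its sum over the $O(\ell)$ zeros has mean $O(r\ell)$. Next, $r\sum_\rho(\half+it-\rho')^{-1}=\OP(r\ell)$ by Lemma \ref{lem_cauchy}. The error term in (F4) contributes $O(r\ell)$. $\square$

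\begin{lemma}\label{lem_green}
Let $G$ be the Green function of the half-plane $\re z>\sigma_0$, and let $\mu$ be a positive measure of finite mass $m$ on this half-plane. Let $\lambda>0$. Then, for all real $t$ outside a set of measure at most $87m/\lambda$,
\[
\int G(\sigma_0+y+it,z)\,d\mu(z)\le\lambda y\qquad\text{for all }y>0 .
\]
\end{lemma}

\textbf{Proof:} Write $s=\sigma_0+y+it$, $z=\sigma_0+b+i\gamma$ and $\tau=t-\gamma$. Then
\[
G(s,z)=\half\log\big(1+4yb/|s-z|^{2}\big).
\]
If $b^{2}+\tau^{2}\ge4y^{2}$, then $|s-z|^{2}\ge(b^{2}+\tau^{2})/4$. Otherwise $b<2y$, and we use $|s-z|\ge|\tau|$. In both cases,
\[
G(s,z)\le\frac{8yb}{b^{2}+\tau^{2}}+\half\log\Big(1+\frac{8y^{2}}{\tau^{2}}\Big).
\]
The last term is even and decreasing in $|\tau|$, and its integral is $\pi\sqrt8\,y<9y$. Hence the potential is at most $8yD(t)+9y\mu^{*}(t)$. Here $D(t)=\int b(b^{2}+\tau^{2})^{-1}d\mu$, and $\mu^{*}$ is the Hardy--Littlewood maximal function of the image of $\mu$ under $z\mapsto\gamma$.

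Since $\int D\,dt=\pi m$, the set where $D>\lambda/16$ has measure at most $16\pi m/\lambda$. By the maximal inequality, the set where $\mu^{*}>\lambda/18$ has measure at most $36m/\lambda$. Finally, $16\pi+36<87$. $\square$

\begin{lemma}\label{lem_P}
(i) For $0\le y\le1$, $\ \EE|P'(\half+y+it)|^{2}\ll\min(\ell,1/y)^{2}$.\newline
(ii) There is a function $W(t)\ge0$ with $\EE W\ll1$ such that
\[
|P(\sigma+it)-P(\sigma'+it)|\le\sqrt{W(t)\,|\sigma-\sigma'|\,\ell}\qquad(\sigma,\sigma'\ge\half).
\]
(iii) For $|h|\le1$, $\ \EE|P(\half+it+ih)-P(\half+it)|^{2}\ll\log(2+|h|\ell)$.\newline
(iv) $P(\half+it)/v\to Y+iY'$ in distribution.
\end{lemma}

\textbf{Proof:} The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{ik} gives $\EE|\sum_{n\le H}c_nn^{-it}|^{2}\ll\sum|c_n|^{2}$. Part (i) now follows from (F2) by partial summation. For (ii), take $W=\ell^{-1}\int_{1/2}^{\infty}|P'(\sigma+it)|^{2}d\sigma$ and use the Schwarz inequality. We have $\EE W\ll\ell^{-1}\sum_{n\le H}|b(n)|^{2}(\log n)/n\ll1$. For (iii), use (F2) and $|n^{-ih}-1|\le\min(2,|h|\log n)$.

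For (iv), let $X=H^{1/V}$. By (F2), $V-V(X)\ll\log V$, so the terms with $n>X$ can be discarded. Let $\chi$ be a random completely multiplicative function whose values at primes are independent and uniform on the unit circle. A mixed moment of fixed order $j$ of $\sum_{n\le X}b(n)n^{-1/2-it}$ differs from the corresponding moment of $\sum_{n\le X}b(n)\chi(n)n^{-1/2}$ by $O(X^{2j}/H)=o(1)$. By (F1), the latter sum has the form $\sum_p\xi_p$, where the $\xi_p$ are independent and uniformly bounded. Also $\EE\xi_p=\EE\xi_p^{2}=0$ and $\sum_p\EE|\xi_p|^{2}=V(X)\sim2v^{2}\to\infty$. Its normalized moments therefore converge to those of $Y+iY'$. $\square$

\section{A Substitute for Selberg's Approximation Formula}\label{sec_approx}

For $A\ge0$, define
\[
u_A(s)=\half\log\big(|F(s)|^{2}+A^{2}\big),\qquad\mu_A=\frac1{2\pi}\Delta u_A .
\]
At large heights $u_A$ is subharmonic, so $\mu_A$ is a positive measure. The measure $\mu_0$ counts zeros. For $A>0$, the measure $\mu_A$ is a smoothed count of the solutions of $F(s)=a$ with $|a|$ comparable to $A$.

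Fix a smooth function $\psi$ supported in $I$, with $0\le\psi\le1$, $\psi''\ll1$, and $\psi=1$ on $[T+1,T+H-1]$. Put
\[
n_A(\sigma)=\int_{\re z>\sigma}\psi(\im z)\,d\mu_A(z).
\]
This is a finite, non-increasing function of $\sigma$.

\begin{proposition}\label{prop_key}
Let $T$ be large, $\half\le\sigma_0\le1$, $A\ge0$ and $M\ge1$. Outside an event of probability at most
\[
\frac{174\,n_A(\sigma_0)}{H\log H}+O\Big(\frac1M+\frac1H\Big),
\]
the following holds for all $y>0$, with $s=\sigma_0+y+it$:
\begin{equation}\label{key}
|F'(s)-P'(s)F(s)|\le e^{M}\ell\,H^{-y/4}\sqrt{|F(s)|^{2}+A^{2}} .
\end{equation}
The implied constant does not depend on $\sigma_0$, $A$ or $M$.
\end{proposition}

\textbf{Proof:} By (F1),
\begin{equation}\label{tail}
\Big|\frac{F'}{F}(z)-P'(z)\Big|\ll H^{3/2-\re z}\qquad(\re z\ge2).
\end{equation}
For $y\ge2$, the right side at $z=s$ is at most $H^{-y/2}$, and (\ref{key}) follows. So let $0<y<2$. Put
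\begin{align*}
g(z)&=\log\Big(\ell^{-1}H^{\re z-\sigma_0}\,|F'(z)-P'(z)F(z)|\Big),\\
h(z)&=\log^{+}\Big(\ell^{-1}H^{\re z-\sigma_0}\,\Big|\frac{F'}{F}(z)-P'(z)\Big|\Big).
\end{align*}
The function $g$ is subharmonic. Since $u_A\ge\log|F|$, we have $g-u_A\le h$.

Let $R\ge10$ be a constant to be chosen, and let $\Omega$ be the half-disc $|z-\sigma_0-it|<R$, $\re z>\sigma_0$. After discarding an event of probability $O(1/H)$, we may assume that $\psi(\im z)=1$ on $\Omega$. Apply the Poisson--Jensen formula \cite[Theorem 4.5.1]{ransford} to $g$ and to $u_A$, and drop the Riesz measure of $g$. We obtain
\begin{equation}\label{PJ}
g(s)-u_A(s)\le\int_{\Omega}G_\Omega(s,z)\,d\mu_A(z)+\int_{\partial\Omega}h\,d\omega_s ,
\end{equation}
where $G_\Omega$ is the Green function of $\Omega$ and $\omega_s$ is the harmonic measure at $s$. We estimate the three contributions to the right side.

\emph{The potential.} We have $G_\Omega\le G$. Apply Lemma \ref{lem_green} to $\psi\mu_A$ with $\lambda=\half\log H$. Outside an event of probability at most $174\,n_A(\sigma_0)/(H\log H)$, the first integral in (\ref{PJ}) is at most $\half y\log H$ for all $y$.

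\emph{The diameter.} Here $\omega_s$ is dominated by the Poisson kernel of the half-plane. The contribution is therefore at most the maximal function at $t$ of $\tau\mapsto h(\sigma_0+i\tau)\mathbf{1}_I(\tau)$. This function has integral $O(H)$, by (\ref{logplus}) and Lemma \ref{lem_P}(i). Outside an event of probability $O(1/M)$, the contribution is thus at most $M$ for all $y$.

\emph{The arc.} The density of $\omega_s$ with respect to arc length is the difference of the Poisson kernels of the full disc at $s$ and at the mirror image of $s$. It is therefore $O(y/R^{2})$. Where $\re z\ge2$, we have $h\ll\ell$ by (\ref{tail}). The rest of the arc has bounded length, and on it (F4) gives
\[
h(z)\ll\ell+\sum_\rho\log^{+}\frac1{|z-\rho|},
\]
with $O(\ell)$ zeros contributing. Hence the integral of $h$ with respect to arc length is $O(R\ell)$, and the arc contributes $O(y\ell/R)$. Since $\log H\ge\theta\ell$, we can choose $R$, depending only on $F$ and $\theta$, so that this is at most $\frac14y\log H$.

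Altogether $g(s)-u_A(s)\le M+\frac34y\log H$, which is (\ref{key}). $\square$

\textbf{Proof of Theorem \ref{thm_approx}:} Take $A=0$ and $\sigma_0=\half+r$, so that $n_0(\sigma_0)=o(H\ell)$. We may assume that $t$ is not an ordinate. Divide (\ref{key}) by $|F(s)|$ and integrate from $+\infty$. With probability $1-O(1/M)-o(1)$,
\[
|(\log F-P)(\sigma_0+y+it)|\ll e^{M}H^{-y/4}\qquad\text{for all }y\ge0 .
\]
By Lemmas \ref{lem_shift} and \ref{lem_P}(ii), the supremum of $|(\log F-P)(\sigma+it)|$ over $\half\le\sigma\le\sigma_0$ is then $\OP(r\ell)$. Both claims follow, since $1/\ell\le r^{2}\ell$. $\square$

For $A>0$ we use the proposition in the following form.

\begin{corollary}\label{cor_level}
Let $A>0$, $\sigma_0\in[\half,1]$ and $y>0$ depend on $T$, with $y\ell\to\infty$, and put $s=\sigma_0+y+it$. Outside an event of probability at most $174\,n_A(\sigma_0)/(H\log H)+o(1)$, the inequality
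\begin{equation}\label{level}
\re P(\sigma_0+it)\ge\log A-\frac{y}{16}\log H
\end{equation}
implies that
\[
\log|F(s)|=\re P(s)+o(1)\qquad\text{and}\qquad\frac{F'}{F}(s)=P'(s)+o(\ell).
\]
\end{corollary}

\textbf{Proof:} Apply Proposition \ref{prop_key} with $M=\sqrt{y\ell}$, and discard also the event $W(t)>M$. By Lemma \ref{lem_P}(ii), for $z\ge0$,
\[
\re P(\sigma_0+z+it)\ge\re P(\sigma_0+it)-\frac z8\log H-\frac{2M}{\theta}.
\]
Let $w(z)=(Fe^{-P})(\sigma_0+z+it)$, so that $w(+\infty)=1$. Put $B=1+e^{2M/\theta}H^{y/16}$. Then (\ref{key}) and (\ref{level}) give
\[
|w'(z)|\le e^{M}\ell\,H^{-z/8}\big(|w(z)-1|+B\big).
\]
Let $\epsilon=\int_y^{\infty}e^{M}\ell H^{-z/8}dz\ll e^{M}H^{-y/8}$. Gronwall's inequality gives $|w(y)-1|\le B(e^{\epsilon}-1)$. Since $Be^{M}H^{-y/8}\ll e^{O(M)}H^{-y/16}\to0$, we conclude that $w(y)=1+o(1)$ and $w'(y)=o(\ell)$. These are the two claims. $\square$

\section{From Values to Zeros}\label{sec_converse}

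\begin{lemma}\label{lem_flux}
Uniformly for $A>0$ and $\half\le\sigma\le1$,
\begin{align}
2\pi n_A(\half)&=\int\psi(t)\,\vartheta'(t)\,\frac{Z(t)^{2}}{Z(t)^{2}+A^{2}}\,dt+O(\ell),\label{flux}\\
2\pi\int_{1/2}^{\sigma}n_A(\alpha)\,d\alpha&=\int\psi(t)\big(u_A(\half+it)-u_A(\sigma+it)\big)\,dt+O(\ell).\label{littlewood}
\end{align}
\end{lemma}

\textbf{Proof:} The function $u_A$ is smooth. Let $c=\half\log(1+A^{2})$. Integrate $\psi\Delta u_A$ over the half-plane to the right of $\sigma$, using two integrations by parts in $t$:
\[
2\pi n_A(\sigma)=-\int\psi(t)\,\partial_\sigma u_A(\sigma+it)\,dt+\int_\sigma^{\infty}\!\!\int\psi''(t)\big(u_A(\alpha+it)-c\big)\,dt\,d\alpha .
\]
We have $|u_A-c|\le|\log|F||$, and $\psi''$ is supported in two unit intervals. The last term is therefore $O(\ell)$, by (F1) for $\alpha\ge2$ and by the integrated form of (F4) for $\alpha\le2$. Integration in $\sigma$ gives (\ref{littlewood}).

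On the critical line, $F'\overline F=-\vartheta'Z^{2}-iZZ'$ by (F3). Since $\partial_\sigma u_A=\re(F'\overline F)/(|F|^{2}+A^{2})$, the case $\sigma=\half$ gives (\ref{flux}). $\square$

In particular, if $\lambda'<\lambda$ are fixed real numbers and $A=e^{\lambda v}$, then
\begin{equation}\label{fluxbound}
n_A(\half)\le\frac{d}{4\pi}H\ell\,\Big(\PP\{\log|F(\half+it)|>\lambda'v\}+o(1)\Big).
\end{equation}

\textbf{Proof of Theorem \ref{thm_converse}:} Let $U$ be the limit in (d). For $\lambda\ge1$ write $[u]_\lambda=\max(-\lambda,\min(u,\lambda))$, and put
\[
q=\PP\{U\ge\lambda-1\}+\PP\{Y>\lambda\},\qquad\kappa=\lambda q+\max\big(0,\EE[U]_\lambda\big).
\]
By (d), $\kappa\to0$ as $\lambda\to\infty$. Fix $\lambda\ge1$ and $\varepsilon\in(0,1)$, and set
\[
K=\lambda v,\qquad A_{\pm}=e^{\pm K},\qquad y_1=\frac{32K}{\log H},\qquad r=\frac{\varepsilon v}{\ell}.
\]
The constants implied by $O$ and $\ll$ below do not depend on $\lambda$ or $\varepsilon$.

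\emph{Step 1: the high level.} By (\ref{fluxbound}),
\begin{equation}\label{nplus}
n_{A_+}(\half)\ll(q+o(1))H\ell .
\end{equation}
Apply Corollary \ref{cor_level} with $A=A_+$, $\sigma_0=\half$ and $y=y_1$. Condition (\ref{level}) reads $\re P(\half+it)\ge-K$, and it fails with probability at most $q+o(1)$. Using also Lemma \ref{lem_P}(ii), we find that outside an event of probability $O(q)+o(1)$,
\begin{equation}\label{step1}
\log|F(\half+y_1+it)|=\re P(\half+it)+o(v).
\end{equation}

\emph{Step 2: from the high level to the low level.} We have
\[
u_{A_-}-u_{A_+}=[\log|F|]_K-K+O(1).
\]
On the critical line, the mean of $[\log|F|]_K$ is at most $(\kappa+o(1))v$, by (d). On the line $\sigma=\half+y_1$, its mean is $O(qK)+o(v)$, by (\ref{step1}), Lemma \ref{lem_P}(iv) and the symmetry of $Y$. Subtract (\ref{littlewood}) for $A_+$ from (\ref{littlewood}) for $A_-$, and use (\ref{nplus}):
\[
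\int_{1/2}^{1/2+y_1}n_{A_-}(\alpha)\,d\alpha\ll y_1n_{A_+}(\half)+(\kappa+o(1))vH\ll(\kappa+o(1))vH .
\]
Since $n_{A_-}$ is non-increasing and $r\le y_1$, it follows that
\[
n_{A_-}(\half+r)\ll(\kappa/\varepsilon+o(1))H\ell .
\]

\emph{Step 3: the low level.} Apply Corollary \ref{cor_level} with $A=A_-$, $\sigma_0=\half+r$ and $y=r$. By Lemma \ref{lem_P}(ii) and (iv), condition (\ref{level}) again fails with probability at most $q+o(1)$. Let $\sigma_1=\half+2r$. By Lemma \ref{lem_P}(i), $\EE|P'(\sigma_1+it)|^{2}=o(\ell^{2})$. Hence, outside an event of probability $O(\kappa/\varepsilon)+o(1)$,
\begin{equation}\label{step3}
\frac{F'}{F}(\sigma_1+it)=o(\ell).
\end{equation}

\emph{Step 4: counting zeros.} In (F5) with $\sigma=\sigma_1$, the zeros with $\beta\ge\sigma_1$ give non-positive terms. So (\ref{step3}) implies that
\[
\sum_{\beta<\sigma_1}\frac{\sigma_1-\beta}{|\sigma_1+it-\rho|^{2}}\ge\Big(\frac d2-o(1)\Big)\ell .
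\]
The left side is non-negative for every $t$. Integrate it over $I$. Each zero contributes at most $\pi$, and the zeros with $\gamma\notin I$ contribute $O(\ell^{2})$ in total. Therefore
\[
\#\{\gamma\in I,\ \beta<\sigma_1\}\ge\big(1-O(\kappa/\varepsilon)-o(1)\big)\frac{d}{2\pi}H\ell .
\]
The number of all zeros with $\gamma\in I$ is $(1+o(1))\frac{d}{2\pi}H\ell$. Thus the proportion with $\beta\ge\half+2\varepsilon v/\ell$ is $O(\kappa/\varepsilon)+o(1)$. Letting $\lambda\to\infty$ and using the symmetry of the zeros, we obtain (a). $\square$

\section{Unconditional Lower Bounds}\label{sec_uncond}

\textbf{Proof of Theorem \ref{thm_uncond}(i):} Let $\eta=\PP\{\log|F(\half+it)|>\lambda v\}$, and fix $\varepsilon>0$. Apply Corollary \ref{cor_level} with $A=e^{(\lambda+\varepsilon)v}$, $\sigma_0=\half$ and $y=\sqrt v/\ell$. By (\ref{fluxbound}), and since $174/(4\pi)<14$, the exceptional event has probability at most $14d\eta/\theta+o(1)$.

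Suppose that $t$ lies outside this event and that $\re P(\half+it)\ge(\lambda+\varepsilon)v$. Then (\ref{level}) holds, and so $\log|F|=\re P+o(1)$ at $\half+y+it$. By Lemmas \ref{lem_shift} and \ref{lem_P}(ii), both sides change by $\OP(\sqrt v)$ when we move to the critical line. Hence $\log|F(\half+it)|>\lambda v$, except on a further event of probability $o(1)$. Lemma \ref{lem_P}(iv) now gives
\[
\PP\{Y\ge\lambda+\varepsilon\}\le\frac{14d}{\theta}\eta+\eta+o(1)\le\frac{15d}{\theta}\eta+o(1).
\]
It remains to let $\varepsilon\to0$. $\square$

\textbf{Proof of Theorem \ref{thm_uncond}(ii):} We may pass to a subsequence along which $\EE|f_k|^{p}$ is bounded. By Markov's inequality, the hypothesis of Theorem \ref{thm_approx} then holds with $r=V/\ell$. The resulting pointwise error $\OP(V)$ is too large, so we average $S$. Put
\[
h=\frac{V^{2}}{\ell},\qquad\overline S(t)=\frac1h\int_t^{t+h}S(\tau)\,d\tau .
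\]
Littlewood's lemma \cite[Section 9.9]{titchmarsh} gives
\[
\pi h\,\overline S(t)=\int_{1/2}^{\infty}\big(\log|F(\sigma+it+ih)|-\log|F(\sigma+it)|\big)\,d\sigma .
\]
By the Cauchy--Riemann equations, the same identity holds with $\im P(\half+i\tau)$ in place of $\pi S(\tau)$ and $\re P$ in place of $\log|F|$. Subtract the two identities, and use the second claim of Theorem \ref{thm_approx} at $t$ and at $t+h$. Since $r^{2}\ell=h$, we get
\[
\pi\overline S(t)=\frac1h\int_t^{t+h}\im P(\half+i\tau)\,d\tau+\OP(1)=\im P(\half+it)+\OP(\sqrt{\log V}),
\]
where the last step uses Lemma \ref{lem_P}(iii). Thus $\pi\overline S/v\to Y$ in distribution.

By Jensen's inequality, $\EE|\overline S|^{p}\le\EE|S|^{p}+o(1)$. Fatou's lemma and Lemma \ref{lem_transfer}(ii) now give
\[
\liminf\EE|\re f_k|^{p}\ge\EE|Y|^{p},
\]
which proves (ii).

If $\EE|f_k|^{2}\to1$, the last inequality with $p=2$ forces $\EE|\im f_k|^{2}\to0$. Then statement (a) of Theorem \ref{thm_main} holds, and hence so does (b). $\square$

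\section{Pair Correlation and Denseness}\label{sec_dense}

Near a simple zero around which $|F|$ is large, the curve $F(\half+it)$ follows a long, almost straight segment through the origin. The direction of the segment is determined by $x(\gamma)$ modulo one. We show that all directions are approached.

\textbf{Proof of Theorem \ref{thm_dense}:} Take $H=T$ and write $x_k=x(\gamma_k)$. Fix a target $\varrho e^{i\varphi}$ with $\varrho>0$, and fix $\varepsilon\in(0,\frac14)$. With $a=c_0-\varphi/\pi$, (F3) gives
\begin{equation}\label{direction}
F(\half+it)=Z(t)\,e^{i\varphi}\,e^{-i\pi(x(t)-a)} .
\end{equation}
For a large fixed integer $L$, consider the random window $J=[x(t),x(t)+L]$. The law of $x(t)$ is uniform on $[x(T),x(2T)]$ up to a factor $1+o(1)$. We show that three events occur together.

First, (\ref{pcc}) implies that for each integer $m$,
\[
\EE\Big|\sum_{x_k\in J}e^{2\pi imx_k}\Big|^{2}\to L+\int(L-|u|)_+\,e^{2\pi imu}\Big(1-\Big(\frac{\sin\pi u}{\pi u}\Big)^{2}\Big)du .
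\]
For $m\ne0$ the limit is at most $2L$. For $m=0$ it is at most $L^{2}+L$, while the mean of the sum tends to $L$. Choose a trigonometric polynomial of mean at least $\varepsilon$ that lies below the indicator of $a+[-\varepsilon,\varepsilon]+\mathbb{Z}$, and sum it over $x_k\in J$. By Chebyshev's inequality we can fix $L$ so that, with probability at least $0.9-o(1)$, some $x_k\in J$ lies within $\varepsilon$ of $a+\mathbb{Z}$.

Second, let $\delta=\min(\varepsilon,1/(20L))$. By (\ref{pcc}), the expected number of pairs $j\ne k$ with $x_k\in J$ and $|x_j-x_k|\le\delta$ is at most $2\delta L+o(1)$. So with probability at least $0.9-o(1)$ there is no such pair.

Third, (\ref{pcc}) shows that almost no ordinate is repeated. A zero off the line shares its ordinate with its mirror image, so Theorem \ref{thm_approx} applies with $r=1/\ell$. Let $h=\pi\delta/(2d\ell)$, which corresponds to a step $\delta/4+o(1)$ in $x$. By Lemma \ref{lem_P}(iii),
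\[
\log|Z(t+jh)|=\re P(\half+it)+\OP(1)
\]
for each of the finitely many integers $j$ with $|j|\le8L/\delta$. Hence, with probability $\half+o(1)$, we have $|Z|>\varrho$ at all these points.

For large $T$ the three events have a common point. We obtain a zero $\rho_k$ and an integer $n$ with $|x_k-a-n|\le\varepsilon$, such that no other $x_j$ lies within $\delta$ of $x_k$. This zero is simple and on the line, so $Z$ changes sign at $\gamma_k$ and nowhere else in the range $|x-x_k|\le\delta$. On each side of $\gamma_k$, this range contains a point where $|Z|>\varrho$. Therefore $Z(\tau)=(-1)^{n}\varrho$ for some $\tau$ with $|x(\tau)-a-n|\le2\varepsilon$. By (\ref{direction}),
\[
|F(\half+i\tau)-\varrho e^{i\varphi}|\le2\pi\varepsilon\varrho .
\]
Since $\varepsilon$ is arbitrary, the theorem follows. $\square$

\section{Conclusion}\label{sec_conclusion}

In every degree and in all intervals of length $T^{\theta}$, the ordinates of the zeros fluctuate according to the Gaussian law as soon as the horizontal fluctuations are negligible on the same scale. This condition is also necessary for Selberg's theorem. If it fails, the mean square of the normalized fluctuations cannot converge to its Gaussian value, and it can never fall below that value in the limit.

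What remains is to verify the condition for $d\ge3$, or for $\zeta$ with small $\theta$. By Theorem \ref{thm_main}, this does not require a moment bound or a density estimate. It is enough to control $\log|F(\half+it)|$ for typical $t$.

\end{document}
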